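\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hg}{\mathcal H_{g,\ell}}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}

\title[High powers and one level density for cyclic covers]{High powers of Frobenius and one level density for cyclic covers beyond the Lindel\"of range}
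\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be an odd prime and fix an odd prime power $q\equiv1\pmod\ell$. Bucur, Costa, David, Guerreiro and Lowry-Duda computed the mean of $\Tr\Theta_C^n$ over the cyclic $\ell$-covers of genus $g$ for $n$ up to about $2g/(\ell-1)$, and the one-level density for Fourier support in $(-\frac1{\ell-1},\frac1{\ell-1})$. For every $q\ge34(\ell-1)^2$ we enlarge both ranges by an explicit factor $\sigma>1$, which exceeds $\frac{\sqrt q}{2e(\ell-1)}-\frac14$. For covers with a square-free model, we obtain a factor exceeding $\frac{\sqrt q}{2e}-\frac14$ for all $q\ge37$, whatever the value of $\ell$. The proof bounds the Betti numbers of braid groups with twisted coefficients degree by degree, by degenerating a quantum shuffle algebra.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

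Let $q$ be an odd prime power. The Frobenius class of a smooth projective curve $C$ of genus $g$ over $\F_q$ is the conjugacy class of unitary $2g\times2g$ matrices $\Theta_C$ determined by
\[
\#C(\F_{q^n})=q^n+1-q^{n/2}\Tr\Theta_C^n\qquad(n\ge1).
\]
Its eigenvalues near $1$ correspond to the low-lying zeros of the zeta function of $C$. For an even Schwartz function $f$ and a unitary matrix $U$ with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, the one-level density is
\begin{equation}\label{eq:W}
W_f(U)=\sum_{j=1}^N\sum_{k\in\mathbb Z}f\Bigl(N\Bigl(\frac{\theta_j}{2\pi}-k\Bigr)\Bigr)
=\hat f(0)+\frac1N\sum_{n\ne0}\hat f\Bigl(\frac nN\Bigr)\Tr U^n .
\end{equation}
Katz and Sarnak \cite{KS99} predict that, for fixed $q$ and $g\to\infty$, its average $\langle W_f\rangle$ over a natural family behaves like its Haar average over the monodromy group. For hyperelliptic curves, Rudnick \cite{Rud} proved this when $\supp\hat f\subset(-2,2)$.

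Throughout, $\ell$ is an odd prime dividing $q-1$. We write $\Hg$ for the family of curves given by the cyclic extensions of $\F_q(X)$ of degree $\ell$ and genus $g$, where $g$ is a positive multiple of $(\ell-1)/2$. The expected symmetry is unitary, and the following is known.

\begin{theorem}[{\cite[Theorem 1.3]{BCD}}]\label{thm:BCD}
Let $\varepsilon>0$. If $6\log_qg<n<(1-\varepsilon)(\frac{2g}{\ell-1}+2)$, then $\langle\Tr\Theta_C^n\rangle_{\Hg}=O(1/g)$. If $\supp\hat f\subset(-\frac1{\ell-1},\frac1{\ell-1})$, then
\begin{multline}\label{eq:density}
\langle W_f(\Theta_C)\rangle_{\Hg}=\int_{\mathrm U(2g)}W_f(U)\,\dd U\\
-\hat f(0)\frac{\ell-1}g\sum_v\frac{\deg v}{(1+(\ell-1)q^{-\deg v})(q^{\ell\deg v/2}-1)}+O\Bigl(\frac1{g^{2-\varepsilon}}\Bigr),
\end{multline}
where $v$ runs over the places of $\F_q(X)$.
\end{theorem}

These ranges come from applying the Lindel\"of bound one place at a time. They correspond to support $(-1,1)$ for each of the $\ell-1$ Dirichlet $L$-functions attached to $C$. Related families and lower order terms were studied by Meisner \cite{Mei} and Lin \cite{Lin}, but we know of no larger support in the literature for the whole of $\Hg$. For the cubic non-Galois covers, also treated in \cite{BCD}, Ahlquist \cite{Ahl} has recently reached $(-1,1)$.

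More is known on a subfamily of density zero. Let $\mathcal S_d$ be the set of monic square-free $F\in\F_q[X]$ of degree $d$, with $\ell\nmid d$. Let $\Theta_F\in\mathrm U(d-1)$ be the Frobenius class of the $L$-function of the $\ell$-th power residue symbol modulo $F$. Following work of David and G\"ulo\u glu \cite{DG} over the Eisenstein field, David, Florea and Lal\'in proved:

\begin{theorem}[{\cite[Theorem 1.1]{DFL}}]\label{thm:DFL}
If $\supp\hat f\subset(-v_\ell,v_\ell)$, then $\langle W_f(\Theta_F)\rangle_{\mathcal S_d}=\hat f(0)+O(1/d)$. Here
\[
v_3=\tfrac65,\qquad v_\ell=1+\tfrac{2(\ell-2)}{2\ell^2-\ell+2}\ \ (\ell=5,7),\qquad v_\ell=1+\tfrac{6(\ell-2)}{9\ell^2-31\ell+6}\ \ (\ell\ge11).
\]
\end{theorem}

For hyperelliptic curves, Wang \cite{Wan} obtained any given support when $q$ is large enough in terms of it, using the homological stability results of \cite{BDPW,MPPRW}. The ratios asymptotic behind his theorem is stated for $q\ge2^{4044}$. An extension of \cite{BDPW,MPPRW} to moments for characters of higher order is announced in \cite{DIPP}.

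We prove explicit ranges of size $\sqrt q$, starting at small values of $q$. Put
\[
D(\sigma)=\bigl(\sigma+\sqrt{1+\sigma^2}\bigr)\Bigl(\frac{1+\sqrt{1+\sigma^2}}\sigma\Bigr)^\sigma=\exp\Bigl(\arsinh\sigma+\sigma\arsinh\frac1\sigma\Bigr).
\]
This function increases to infinity, and $D(1)^2=(1+\sqrt2)^4<34$. For $q\ge34r^2$ we may therefore define $\sigma_r>1$ by
\[
r\,D(\sigma_r)=\sqrt q.
\]
The inequality $\sigma\arsinh(1/\sigma)<1$ gives
\[
\sigma_r>\sinh\log\frac{\sqrt q}{er}>\frac{\sqrt q}{2er}-\frac14 .
\]

\begin{theorem}\label{thm:main}
Suppose that $q\ge34(\ell-1)^2$, and let $\sigma=\sigma_{\ell-1}$. For every $\varepsilon>0$ there is $\delta>0$ such that
\[
\langle\Tr\Theta_C^n\rangle_{\Hg}=O(q^{-\delta g})\qquad\text{for}\quad\varepsilon g\le n\le(\sigma-\varepsilon)\frac{2g}{\ell-1}.
\]
In particular, this mean is $O(1/g)$ for $6\log_qg<n\le(\sigma-\varepsilon)\frac{2g}{\ell-1}$. Moreover, \eqref{eq:density} holds whenever
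\[
\supp\hat f\subset\Bigl(-\frac\sigma{\ell-1},\frac\sigma{\ell-1}\Bigr).
\]
\end{theorem}

For $\ell=3$ this improves Theorem \ref{thm:BCD} for all $q\ge139$. In general the ranges are more than doubled once $q\ge123(\ell-1)^2$. On part of the family we need no such relation between $q$ and $\ell$.

\begin{theorem}\label{thm:thin}
Suppose that $q\ge37$. If $\supp\hat f\subset(-\sigma_1,\sigma_1)$, then
\[
\langle W_f(\Theta_F)\rangle_{\mathcal S_d}=\hat f(0)+O(1/d).
\]
\end{theorem}

We have $\sigma_1>6/5\ge v_\ell$ for $q\ge49$. Thus Theorem \ref{thm:DFL} is improved for all but finitely many pairs $(q,\ell)$, and our support tends to infinity with $\ell$, whereas $v_\ell\to1$. For $q\ge37$, the corresponding bound for traces holds on a positive proportion of $\Hg$; see Theorem \ref{thm:components}.

The result one would most like is the Katz--Sarnak prediction for every $q$ with no restriction on the support. We do not prove this. Our support is bounded for each $q$, and we gain nothing on the whole of $\Hg$ when $q<34(\ell-1)^2$. The local system through which we express $\Tr\Theta_C^n$, for covers with $d$ branch points, has rank $((\ell-1)D(n/d))^{d+o(d)}$. So Theorem \ref{thm:main} extends exactly to the point where this rank reaches $q^{d/2}$, which is essentially the square root of the size of the family.

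Section \ref{sec:covers} deduces the theorems from an estimate for character sums. Section \ref{sec:braid} reduces that estimate to algebra. It follows the strategy of Ellenberg, Venkatesh and Westerland \cite{EVW}, and uses the link between braid groups and shuffle algebras found by Ellenberg, Tran and Westerland \cite{ETW}. Section \ref{sec:shuffle} proves the algebraic bound. Vanishing lines for braid group homology were obtained from bar complexes by Ellenberg and Shusterman \cite{ES} and by Ma \cite{Ma}. The new point here is to bound the size of the homology in each degree. Our use of Lyndon words goes back to Radford \cite{Rad} and Kharchenko \cite{Kha}, and our slope filtration is modelled on the Harder--Narasimhan filtration as used by Reineke \cite{Rei}.

Implied constants may depend on $q$, $\ell$, $f$, $\varepsilon$ and the parameters $x,y,\eta$ below.

\section{General cyclic $\ell$-covers}\label{sec:covers}

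For $\bd=(d_1,\dots,d_{\ell-1})$, put $d=|\bd|=\sum d_j$. Let $\mathcal F_\bd$ be the set of polynomials $F=F_1F_2^2\cdots F_{\ell-1}^{\ell-1}$, where the $F_j$ are monic, square-free, pairwise coprime and of degree $d_j$. We call $j$ the \emph{color} of the roots of $F_j$. For a character $\chi$ of $\F_q^\times$ of order $\ell$, extended by $\chi(0)=0$, put
\[
S(\bd,n)=\sum_{F\in\mathcal F_\bd}\ \sum_{b\in\F_{q^n}}\chi(\Nm F(b)),
\]
where $\Nm$ is the norm to $\F_q$.

Fix a set $R$ of $r\ge1$ colors, and write
\[
t=\sqrt q,\qquad d'=\sum_{j\notin R}d_j .
\]
Call $(x,y,\eta)$ \emph{admissible} if $0<\eta<1/t<x$, $1/t<y<1$, and
\begin{gather}
(rx+\ell\eta)\frac{1+y}{1-y}<1,\qquad tx^2<1,\qquad t^2x^3y^3<1,\label{eq:adm1}\\
\frac rt+\ell\eta+\frac{2t}{t^2-1}<1.\label{eq:adm2}
\end{gather}
The following estimate is proved in Sections \ref{sec:braid} and \ref{sec:shuffle}.

\begin{theorem}\label{thm:sum}
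Let $(x,y,\eta)$ be admissible and let $\varepsilon>0$. For $d,n\ge1$,
\[
S(\bd,n)\ll q^{d+n/2+\varepsilon(d+n)}\,\eta^{-d'}\bigl((tx)^{-d}y^{-n}+t^{-n(1-2/\ell)}\bigr).
\]
\end{theorem}

We first apply it to each ramification type separately.

\begin{theorem}\label{thm:components}
Suppose that $q\ge34r^2$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $d'\le\delta d$ and $\varepsilon d\le n\le(\sigma_r-\varepsilon)d$, then
\begin{equation}\label{eq:saving}
S(\bd,n)\ll q^{n/2-\delta d}\,\#\mathcal F_\bd .
\end{equation}
In the same range, for each $c\in\F_q^\times$, the mean of $\Tr\Theta_C^n$ over the curves $C\colon Y^\ell=cF(X)$ with $F\in\mathcal F_\bd$ is $O(q^{-\delta d})$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_r$ and put
\[
y=e^{-\arsinh(1/\sigma)},\qquad x_0=\frac1r\cdot\frac{1-y}{1+y}=\frac1re^{-\arsinh\sigma}.
\]
By the definition of $\sigma$, we have $tx_0=y^{-\sigma}\in(1,e)$. Hence
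\[
t^2x_0^3y^3\le e^2y^3(1-y)\le\tfrac{27}{256}e^2<1 .
\]
The function $\arsinh\sigma-\sigma\arsinh(1/\sigma)$ vanishes at $1$. Its derivative is $2/\sqrt{1+\sigma^2}-\arsinh(1/\sigma)$, which is positive for $\sigma\ge1$. Therefore $tx_0^2\le y^{-\sigma}e^{-\arsinh\sigma}<1$. Since $t>5.8r$ and $y>\sqrt2-1$, we also have $ty>1$ and $r/t+2t/(t^2-1)<1$.

It follows that $(x,y,\eta)$ is admissible if $x<x_0$ is close enough to $x_0$ and $\eta$ is then small enough. We also require $x>x_0y^\varepsilon$. In the stated range,
\[
(tx)^{-d}y^{-n}\le(x_0y^\varepsilon/x)^d,\qquad t^{-n(1-2/\ell)}\le t^{-\varepsilon d/3},
\]
and both bounds decay exponentially in $d$. Choosing the nonconstant $F_j$ to be distinct irreducibles shows that $\#\mathcal F_\bd\gg q^d/d^{\ell-1}$. So Theorem \ref{thm:sum}, with a sufficiently small value of its $\varepsilon$, gives \eqref{eq:saving} for small $\delta$.

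The curve $C$ has $1+\sum_\chi\chi(\Nm(cF(b)))$ points over $\F_{q^n}$ above each $b\in\F_{q^n}$, where $\chi$ runs over the characters of order $\ell$. It has at most $\ell$ points above infinity. Thus
\[
-q^{n/2}\Tr\Theta_C^n=\sum_\chi\chi(c)^n\sum_{b\in\F_{q^n}}\chi(\Nm F(b))+O(1),
\]
and the last assertion follows on taking $\delta\le\varepsilon/2$.
\end{proof}

By \cite{BDFL}, $q^{-d}\#\mathcal F_\bd$ tends to a positive constant as $\min d_j\to\infty$. So the condition $d'\le\delta d$ selects a positive proportion of $\Hg$, even when $r=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Kummer theory and the Riemann--Hurwitz formula, each member of $\Hg$ comes from exactly $\ell-1$ pairs $(c,F)$. Here $c$ is taken modulo $\ell$-th powers, and $F\in\mathcal F_\bd$ with either
\[
d=\tfrac{2g}{\ell-1}+2,\quad\ell\mid\textstyle\sum jd_j,\qquad\text{or}\qquad d=\tfrac{2g}{\ell-1}+1,\quad\ell\nmid\sum jd_j .
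\]
The mean over $\Hg$ is therefore a convex combination of the means in Theorem \ref{thm:components}. Taking $R$ to consist of all colors, so that $d'=0$, proves the first assertion. Theorem \ref{thm:BCD} covers the smaller values of $n$.

Using a smooth even cutoff, write $\hat f=\hat f_1+\hat f_2$, where $\supp\hat f_1\subset(-\frac1{\ell-1},\frac1{\ell-1})$ and $\hat f_2$ vanishes near $0$. Theorem \ref{thm:BCD} applies to $f_1$. By \eqref{eq:W} and the first assertion, $\langle W_{f_2}\rangle$ is exponentially small in $g$. The main terms of \eqref{eq:density} depend only on $\hat f(0)=\hat f_1(0)$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We have $\mathcal S_d=\mathcal F_{(d,0,\dots,0)}$. By reciprocity, $\Tr\Theta_F^n=-q^{-n/2}\sum_b\chi(\Nm F(b))$ for the appropriate $\chi$. Split $f$ as above. Apply Theorem \ref{thm:DFL} to $f_1$, and apply \eqref{eq:saving} with $R=\{1\}$, together with its complex conjugate, to $f_2$.
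\end{proof}

\begin{corollary}
If $q\ge34(\ell-1)^2$, a proportion at least $1-1/\sigma_{\ell-1}-o(1)$ of the Dirichlet $L$-functions attached to $\Hg$ are nonzero at $s=1/2$. If $q\ge37$, the same holds for $\mathcal S_d$ with proportion $1-1/\sigma_1-o(1)$.
\end{corollary}

\begin{proof}
There are test functions $f\ge0$ with $f(0)=1$, $\supp\hat f\subset(-v,v)$, and $\hat f(0)$ arbitrarily close to $1/v$. For these, $W_f(U)$ bounds the multiplicity of the eigenvalue $1$. For $U=\Theta_C$, this multiplicity is the sum of the central orders of vanishing of $\ell-1$ $L$-functions. For $U=\Theta_F$ it is a single order of vanishing.
\end{proof}

\section{Character sums and braid groups}\label{sec:braid}

In this section we prove Theorem \ref{thm:sum}, apart from Proposition \ref{prop:finite}.

Let $\zeta=e^{2\pi i/\ell}$. Let $\mathcal C_\bd$ be the smooth affine scheme over $\mathbb Z[\zeta,1/\ell]$ parametrizing the tuples $(F_j)$. Let $\mathcal V$ be the lisse sheaf on it with fibers $H^1_c(\mathbb A^1\smallsetminus\{F=0\},\mathcal L_F)$, where $\mathcal L_F$ is the Kummer sheaf of order $\ell$ attached to $F$. It has rank $d-1$, and the other groups $H^i_c$ of the fibers vanish. Put
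\[
h_i(\bd,m,k)=\dim H_c^{2d-i}\bigl(\mathcal C_\bd(\C),\Sym^m\mathcal V\otimes\Lambda^k\mathcal V\bigr).
\]
This is zero unless $0\le i\le d$.

We need a second description of these groups. Let $n=m+k$, and choose a list $j_1,\dots,j_d$ in which each color $j$ occurs $d_j$ times. Let
\[
Y=\{(a,b)\in\mathbb A^d\times\mathbb A^n:\ a_\alpha\ne a_{\alpha'}\text{ for }\alpha\ne\alpha',\ \ a_\alpha\ne b_\beta\text{ for all }\alpha,\beta\},
\]
and let $\mathcal L$ be the Kummer sheaf of $\prod_{\alpha,\beta}(b_\beta-a_\alpha)^{j_\alpha}$. By the K\"unneth formula, the group defining $h_i$ is the part of
\begin{equation}\label{eq:Y}
H_c^{2d+n-i}(Y,\mathcal L)
\end{equation}
on which $\prod_jS_{d_j}\times S_k$ acts trivially and $S_m$ acts by the sign.

\begin{lemma}\label{lem:trace}
We have $\displaystyle|S(\bd,n)|\le n\,q^{d+n/2}\sum_{m+k=n}\sum_{i=0}^dt^{-i}h_i(\bd,m,k)$.
\end{lemma}

\begin{proof}
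The inner sum in $S(\bd,n)$ is $-\Tr(\mathrm{Frob}_F^n\mid\mathcal V)$. For any matrix $T$, Newton's identities give
\[
\Tr T^n=\sum_{m+k=n}(-1)^{k-1}k\,\Tr(\Sym^mT\otimes\Lambda^kT).
\]
The sheaf $\mathcal V$ has weights at most $1$. The trace formula and Deligne's theorem \cite[3.3.1]{Del} therefore give the stated bound, with the Betti numbers taken over $\overline{\F}_q$.

To compare with $\C$, note that the matroid of the hyperplane arrangement defining $Y$ is the same in every characteristic. Blowing up its flats in $\mathbb P^{d+n}$, as in \cite{DP}, exhibits $Y$ as the complement of a relative normal crossings divisor in a smooth proper scheme. The sheaf $\mathcal L$ is tame. Hence the groups \eqref{eq:Y} form a lisse sheaf on $\operatorname{Spec}\mathbb Z[\zeta,1/\ell]$ by \cite[4.7.1]{Kat}, and so do their isotypic parts.
\end{proof}

Let $E$ be a vector space with an automorphism $c$ of $E\otimes E$ satisfying the braid relation. Its \emph{shuffle algebra} is $A(E)=\bigoplus_dE^{\otimes d}$. The product of two tensors is the sum of their shuffles, where each shuffle is written as a shortest product of adjacent transpositions, or \emph{crossings}, and each crossing acts by $-c$.

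The length $d$ part of the normalized bar complex of $A(E)$ has, in homological degree $p$, one copy of $E^{\otimes d}$ for each composition of $d$ into $p$ parts. Its differential uses only the action of the braid group $B_d$, so we may replace $E^{\otimes d}$ by any $B_d$-module $N$. Call the resulting complex $\mathrm{FN}(N)$. It is the Fox--Neuwirth complex of the unordered configuration space of $\C$, and by \cite{ETW}, for $N$ of finite dimension,
\begin{equation}\label{eq:FN}
H_p(\mathrm{FN}(N))\cong H_c^{d+p}(\Conf_d(\C),N^*)^* .
\end{equation}

From now on we take
\[
E=\bigoplus_{j=1}^{\ell-1}\Omega(\C)\,e_j,\qquad E^{\otimes d}=\bigoplus_{j_1,\dots,j_d}\Omega(\C^d)\,e_{j_1}\cdots e_{j_d},
\]
where $\Omega$ denotes polynomial differential forms. Define $c(\omega\,e_je_{j'})=\omega'e_{j'}e_j$, where $\omega'$ is obtained from $\omega$ by the substitution
\begin{equation}\label{eq:c}
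z_1\mapsto z_2+(1-\zeta^{j'})z_1,\qquad z_2\mapsto\zeta^jz_1 .
\end{equation}
This is the Fox Jacobian of Artin's automorphism $(\gamma_1,\gamma_2)\mapsto(\gamma_1\gamma_2\gamma_1^{-1},\gamma_1)$, so it satisfies the braid relation \cite[Chapter 3]{Bir}. We grade $A=A(E)$ by $(\bd,m,k)$, where $\bd$ counts the colors, $m$ is the degree in the $z_\alpha$, and $k$ is the degree in the $\dd z_\alpha$.

The substitution \eqref{eq:c} preserves the linear form $\lambda=\sum_\alpha(\zeta^{j_\alpha}-1)z_\alpha$. Hence $\overline E_d=E^{\otimes d}/(\lambda,\dd\lambda)$ is a $B_d$-module. By Poincar\'e duality, a fiber of $\mathcal V$ is the first twisted homology group of the punctured plane. Computed with the standard loops $\gamma_\alpha$, it is $\ker\lambda\subset\C^d$, with monodromy given by the Fox Jacobians. Thus the $(\bd,m,k)$ part of $\overline E_d$ is dual to the direct image of $\Sym^m\mathcal V\otimes\Lambda^k\mathcal V$ on $\Conf_d(\C)$. By \eqref{eq:FN},
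\begin{equation}\label{eq:h}
h_i(\bd,m,k)=\dim H_{d-i}(\mathrm{FN}(\overline E_d))_{\bd,m,k}.
\end{equation}

We call the basis elements $z^m(\dd z)^ke_j$ of $E$ \emph{letters}, and $m+k$ their \emph{height}. Words in these letters form a basis of $A$. For a set $J$ of colors, consider the words $e_{j_1}\cdots e_{j_s}$ of height zero with $j_1<\dots<j_s$ in $J$, including the empty word. All other words span an ideal, because heights add and words of height zero multiply by signed shuffles. The quotient $M_J$ is the exterior algebra on the $e_j$ with $j\in J$.

Let $B$ be a connected graded algebra and $M$ a graded right module. Given a positive multiplicative function $\wt$ of the degree, put
\[
P(B,M)=\sum_{p,\alpha}t^p\wt(\alpha)\dim\Tor_p^B(M,\C)_\alpha\in[0,\infty].
\]
The next result is proved in Section \ref{sec:shuffle}.

\begin{proposition}\label{prop:finite}
\textup{(a)} Let $(x,y,\eta)$ be admissible and $\wt(\bd,m,k)=x^{d-d'}\eta^{d'}y^{m+k}$. Then $P(A,M_R)<\infty$.

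\textup{(b)} Let $E'$ be a super vector space, braided by the sign rule, with a countable homogeneous basis. Give the basis elements positive weights, each less than $1/t$, with sum less than $1$. Then $P(A(E'),\C)<\infty$.
\end{proposition}

Let $K_J$ be the bar complex computing $\Tor^A(M_J,\C)$. As a vector space it is $M_J\otimes\bigoplus_s\mathrm{FN}(E^{\otimes s})$. Its differential is built from braids and from maps that set some initial coordinates $z_\alpha$ to zero. It therefore commutes with multiplication by $\lambda$ and by $\dd\lambda$. Put $\overline K_J=K_J/(\lambda,\dd\lambda)$ and
\[
h_i^J(\bd,m,k)=\dim H_{d-i}(\overline K_J)_{\bd,m,k},
\]
where $\bd$ includes the degree in $M_J$. By \eqref{eq:h}, $h_i^\emptyset=h_i$. In the rest of this section, $(x,y,\eta)$ is admissible and $n=m+k\ge1$.

\begin{lemma}\label{lem:cone}
We have $t^{-i}h_i^R(\bd,m,k)\ll\eta^{-d'}(tx)^{-d}y^{-n}$.
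\end{lemma}

\begin{proof}
Fix $\bd$, and write $K=K_R$, $K'=K/(\lambda)$ and $\overline K=\overline K_R$. The summands with no variables have height zero, and on all the others $\lambda\ne0$. So we have exact sequences of complexes
\begin{gather*}
0\to K_{m-1,k+1}\xrightarrow{\ \lambda\ }K_{m,k+1}\to K'_{m,k+1}\to0,\\
0\to\overline K_{m,k}\xrightarrow{\ \dd\lambda\ }K'_{m,k+1}\to\overline K_{m,k+1}\to0 .
\end{gather*}
The first sequence and Proposition \ref{prop:finite}(a) give
\[
t^p\dim H_p(K'_{m,k+1})\ll\eta^{-d'}x^{-d}y^{-n}.
\]
We iterate the second, using that $\overline K_{m,k}=0$ for $k>d$. This gives
\[
t^p\dim H_p(\overline K_{m,k})\le\sum_{l\ge0}t^p\dim H_{p+l}(K'_{m,k+l+1})\ll\eta^{-d'}x^{-d}y^{-n}\sum_{l\ge0}(ty)^{-l}.
\]
The series converges because $ty>1$. Now take $p=d-i$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\varepsilon>0$. If $d>2(n+i)$, then
\[
t^{-i}h_i(\bd,m,k)\ll q^{\varepsilon(d+n)}\eta^{-d'}t^{-n(1-2/\ell)}.
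\]
\end{lemma}

\begin{proof}
Let $Z\subset Y(\C)$ be the closed set on which $\prod_\beta(X-b_\beta)$ is an $\ell$-th power. A fiber of the projection of $Y\smallsetminus Z$ to the $b$-coordinates is the ordered configuration space of $d$ points in $U=\C\smallsetminus\{b_1,\dots,b_n\}$. On it, $\mathcal L$ is the restriction of an external product of $d$ nontrivial local systems of rank one on $U$.

Let $\iota$ be the inclusion of this fiber in $U^d$. Then $R^s\iota_*\C$ is a sum of constant sheaves on partial diagonals of codimension $s$ \cite{Tot}. Such a diagonal leaves at least $d-2s$ coordinates unconstrained, and each of these contributes twisted cohomology only in degree one. So the cohomology of the fiber with coefficients in $\mathcal L^{-1}$ vanishes below degree $d/2$. By duality, its compactly supported cohomology with coefficients in $\mathcal L$ vanishes above degree $3d/2$. Hence $H_c^*(Y\smallsetminus Z,\mathcal L)$ vanishes above degree $2n+3d/2$. Since $d>2(n+i)$, the group \eqref{eq:Y} injects into $H_c^{2d+n-i}(Z,\mathcal L)$.

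On $Z$, the function defining $\mathcal L$ is the $\ell$-th power of a continuous function invariant under $\prod S_{d_j}\times S_n$. Thus $\mathcal L$ is equivariantly trivial there. Let $\Pi$ be a super vector space of dimension $(1|1)$. Tensoring with $\Pi^{\otimes n}$ and taking invariants collects the isotypic parts that we need, for all $m+k=n$. Put
\[
E'=\bigoplus_j\C e_j\ \oplus\ \bigoplus_{a\ge1}\Sym^{\ell a}\Pi,
\]
where the $e_j$ are even. Each super symmetric power has dimension $(1|1)$.

Stratify $Z$ by the number $s$ of distinct values among the $b_\beta$. The stratum $s$ contributes the part of $H_c^{2d+n-i}(\Conf_{d+s}(\C),E'^{\otimes(d+s)})$ with $d_j$ factors $e_j$ for each $j$, and with $s$ further factors whose indices $a$ sum to $n/\ell$. These local systems are self-dual. By \eqref{eq:FN}, the contribution has the dimension $\Delta$ of the corresponding part of $\Tor_p^{A(E')}(\C,\C)$, where $p+s=d+n-i$.

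Let $\rho=q^{-\varepsilon}$. Give $e_j$ the weight $\rho/t$ if $j\in R$, and $\eta$ otherwise. Give both basis elements of $\Sym^{\ell a}\Pi$ the weight $t(\rho/t^2)^a$. By \eqref{eq:adm2}, Proposition \ref{prop:finite}(b) applies, and gives
\[
\sum_s\Delta\cdot t^{p+s}(\rho/t)^{d-d'}\eta^{d'}(\rho/t^2)^{n/\ell}\ll1 .
\]
Substituting $p+s=d+n-i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Fix $m,k$ and omit them from the notation. For $j\notin J$, there is an exact sequence of right $A$-modules
\[
0\to M_J\xrightarrow{\ e_j\ }M_{J\cup\{j\}}\to M_J\to0 .
\]
It induces an exact sequence of the complexes $\overline K$. Writing $\be_j$ for the $j$-th unit vector, we obtain
\begin{align}
h_i^J(\ba)&\le h_i^J(\ba+\be_j)+h_{i+1}^{J\cup\{j\}}(\ba+\be_j),\label{eq:up}\\
h_i^{J\cup\{j\}}(\ba)&\le h_{i-1}^J(\ba-\be_j)+h_i^J(\ba).\label{eq:down}
\end{align}
Let $i\le d$ and $L=2(d+n)+3r+1$. Applying \eqref{eq:up} $L$ times gives
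\[
h_i^J(\ba)\le h_i^J(\ba+L\be_j)+\sum_{l=1}^Lh_{i+1}^{J\cup\{j\}}(\ba+l\be_j).
\]
Start from $J=\emptyset$ and $\ba=\bd$, and use this for each color of $R$ in turn. This bounds $h_i(\bd)$ by $O(L^r)$ terms of two kinds. In all of them, the coordinates of $\ba$ outside $R$ are those of $\bd$.

The first kind is $h^R_{i+r}(\ba)$ with $|\ba|\ge d$. By Lemma \ref{lem:cone} and $tx>1$, each such term is $O(t^i\eta^{-d'}(tx)^{-d}y^{-n})$.

The second kind is $h^J_{i+|J|}(\ba)$ with $L\le|\ba|\le d+rL$. By \eqref{eq:down}, it is bounded by $O(1)$ terms $h_{i'}(\ba')$ with $i\le i'\le i+r$ and $|\ba'|\ge L-r>2(n+i')$. Lemma \ref{lem:stable} applies to these, and $|\ba'|=O(d+n)$.

Inserting both bounds in Lemma \ref{lem:trace} and rescaling $\varepsilon$ proves the theorem.
\end{proof}

\section{Explicit bounds for shuffle algebras}\label{sec:shuffle}

It remains to prove Proposition \ref{prop:finite}. All algebras below have a basis of words and finite-dimensional graded pieces. All modules are quotients of the algebra by ideals spanned by words. We use two standard facts.

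\emph{Degeneration.} Let $\Phi$ map words to a totally ordered commutative monoid in which addition preserves strict inequalities. Suppose that $\Phi$ vanishes on the empty word, and that every word $w$ occurring in a product $u\cdot v$ has $\Phi(w)\le\Phi(u)+\Phi(v)$. Keeping only the terms with equality defines an algebra $\gr B$ and a module $\gr M$. Filtering the bar complex by $\Phi$ gives
\begin{equation}\label{eq:degen}
P(B,M)\le P(\gr B,\gr M).
\end{equation}

\emph{Twisted products.} Suppose that $B=\bigotimes B_\mu$, with multiplication twisted by a bimultiplicative function of the degrees of the tensor factors, and that $M=\bigotimes M_\mu$. Rescaling the basis of the bar complex removes the twist. The K\"unneth formula then gives
\begin{equation}\label{eq:kunneth}
P(B,M)=\prod_\mu P(B_\mu,M_\mu).
\end{equation}

For a letter $u$, let $M(u)=\C\oplus\C u$ be the quotient of the algebra by all words other than $u$ and the empty word.

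We begin with diagonal braidings, for which $-c(a\otimes b)=\kappa(a,b)\,b\otimes a$ on letters, with roots of unity $\kappa(a,b)$. Extend $\kappa$ bimultiplicatively to words, and order the alphabet. A nonempty word is \emph{Lyndon} if it is lexicographically smaller than all its nonempty proper suffixes. For such a word $w$, let $N_w$ be the order of $\kappa(w,w)$. Put $P_w=1+t\wt(w)$ if $N_w=1$, and otherwise
\[
P_w=\frac{(1+t\wt(w))(1+t\wt(w)^{N_w})}{1-t^2\wt(w)^{N_w}},
\]
read as $\infty$ if the denominator is not positive.

\begin{lemma}\label{lem:lyndon}
Let $B$ be the shuffle algebra of a diagonal braiding. Then $P(B,\C)\le\prod_wP_w$, where $w$ runs over the Lyndon words. If $u$ is a letter with $N_u=2$, the same bound holds for $P(B,M(u))$, with $P_u$ replaced by $1+t\wt(u)^2$.
\end{lemma}

\begin{proof}
Every word $v$ is uniquely a concatenation $\prod w^{m_w}$ of Lyndon words in decreasing order. Let $v\star v'$ be the word with multiplicities $m_w+m'_w$. Let $Q_v$ be the ordinary shuffle product of the Lyndon factors of $v$, divided by $\prod m_w!$. Radford's theorem \cite[Theorem 6.1]{Reu} says that $Q_v$ is $v$ plus a nonnegative combination of lexicographically smaller words.

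The ordinary shuffle product of $Q_v$ and $Q_{v'}$ is $\prod\binom{m_w+m'_w}{m_w}Q_{v\star v'}$. Hence every shuffle of $v$ and $v'$ gives a word at most $v\star v'$, and at most $\prod\binom{m_w+m'_w}{m_w}$ shuffles give equality. The shuffles that arrange whole Lyndon factors in decreasing order already account for this number.

Order words by length and then lexicographically. If $v<v''$ have the same length, the shuffle producing $v\star v'$ produces a larger word when applied to $v''$ and $v'$. Thus $v\star v'<v''\star v'$, and we may degenerate using $\Phi(v)=v$, with values in the monoid of words under $\star$.

By the description of the extremal shuffles, $\gr B$ is a twisted product of algebras $\Gamma_w$, one for each Lyndon word. Here $\Gamma_w$ has basis $w^{(a)}$, $a\ge0$, and multiplication
\[
w^{(a)}w^{(b)}=\binom{a+b}a_{\kappa(w,w)}w^{(a+b)},
\]
with Gaussian binomial coefficients. If $N_w=1$, this is a polynomial ring. If $N=N_w>1$, Lucas's theorem for Gaussian binomials gives
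\[
\Gamma_w=\C[w]/(w^N)\otimes\C[w^{(N)}].
\]
In both cases $P(\Gamma_w,\C)=P_w$. For $N_u=2$, the module $M(u)$ is the first tensor factor of $\Gamma_u$, so $P(\Gamma_u,M(u))=1+t\wt(u)^2$. Now apply \eqref{eq:degen} and \eqref{eq:kunneth}.
\end{proof}

We return to $A=A(E)$. For letters $a=z^m(\dd z)^ke_j$ and $b=z^{m'}(\dd z)^{k'}e_{j'}$, formula \eqref{eq:c} gives
\begin{equation}\label{eq:kappa}
-c(a\otimes b)=\kappa(a,b)\,b\otimes a+\cdots,\qquad\kappa(a,b)=-(-1)^{kk'}\zeta^{j(m'+k')}.
\end{equation}
We call the displayed term \emph{principal}. In every other term, a positive amount of height has passed from $a$ to $b$, and both letters keep their colors. Extended to words, $\kappa$ depends only on the degrees.

For a word $w$, let $|w|$ be its length. Let $s(w)$ be the sum over its letters of the height plus $j/\ell$, where $j$ is the color. Call $w$ \emph{semistable of slope $\mu$} if $s(w)=\mu|w|$ and $s(w')\ge\mu|w'|$ for every prefix $w'$. Call it \emph{stable} if, in addition, it is nonempty and the inequality is strict for all nonempty proper prefixes. A semistable word is uniquely a concatenation of stable words of the same slope. Let $A_\mu$ be the span of the semistable words of slope $\mu$, including the empty word.

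\begin{lemma}\label{lem:slopes}
Each $A_\mu$ is a subalgebra of $A$. Moreover:

\textup{(a)} The algebra $A$ degenerates to a twisted product of the $A_\mu$. Under this degeneration, $M_R$ becomes $\bigotimes M_\mu$, where $M_{j/\ell}=M(e_j)$ for $j\in R$, and $M_\mu=\C$ otherwise.

\textup{(b)} The algebra $A_\mu$ degenerates to the shuffle algebra of the diagonal braiding $\kappa$ on the alphabet of stable words of slope $\mu$.
\end{lemma}

\begin{proof}
Expand a product $u\cdot v$ by choosing a shuffle, and a term of \eqref{eq:kappa} at each crossing. A prefix $w'$ of a resulting word $w$ is formed from a prefix $u'$ of $u$ and a prefix $v'$ of $v$. Height passes only to letters that finish earlier in the word, so
\begin{equation}\label{eq:prefix}
s(w')\ge s(u')+s(v').
\end{equation}
Equality holds exactly when every crossing of a letter of $v'$ with a letter of $u$ outside $u'$ is principal. In particular, $A_\mu$ is a subalgebra.

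(a) Consider the lower convex hull of the points $(|w'|,s(w'))$, as $w'$ runs over the prefixes of a word $w$. Its vertices cut $w$ uniquely into semistable words $w_\nu$ of increasing slopes $\nu$. We have
\[
\phi_\mu(w):=\max_{w'}\bigl(\mu|w'|-s(w')\bigr)=\sum_{\nu<\mu}(\mu-\nu)|w_\nu|.
\]
If $\mu$ is not one of the slopes of $w$, the maximum is attained only at the prefix $w_{<\mu}=\prod_{\nu<\mu}w_\nu$.

By \eqref{eq:prefix}, every word $w$ in $u\cdot v$ has $\phi_\mu(w)\le\phi_\mu(u)+\phi_\mu(v)$. We degenerate using $\Phi(w)=\int_0^\infty\phi_\mu(w)e^{-\mu}\,\dd\mu$. By continuity, a term survives exactly when equality holds for every $\mu$ that is not a slope of $u$ or $v$. This means that the shuffle puts $u_{<\mu}$ and $v_{<\mu}$ before all the other letters, and that all crossings between these two groups are principal.

Such a shuffle can be performed in two steps. First bring $u_\nu$ and $v_\nu$ together for each $\nu$, which contributes the scalar $\prod_{\nu>\nu'}\kappa(u_\nu,v_{\nu'})$. Then shuffle each pair $u_\nu,v_\nu$, with no restriction on the terms. This is the multiplication of the twisted product. The claim about $M_R$ holds because the semistable factors of $e_{j_1}\cdots e_{j_s}$, for $j_1<\dots<j_s$, are its letters.

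(b) Let $\Phi(w)$ be the number of stable factors of $w\in A_\mu$. It is the number of nonempty prefixes with $s(w')=\mu|w'|$. For a word in $u\cdot v$, such a prefix comes from prefixes $u',v'$ consisting of whole stable factors, with equality in \eqref{eq:prefix}. These pairs $(u',v')$ form a strictly increasing chain, so $\Phi(w)\le\Phi(u)+\Phi(v)$. Equality holds exactly when each step of the chain adds one stable factor. That is, the shuffle moves whole stable factors and all its crossings are principal.
\end{proof}

The letters $u=z^me_j$ with $\ell\mid m$ have $N_u=2$, and their factors $P_u$ may be infinite because $tx>1$. The module $M_R$ deals with those of height zero. For the others, we use a term of \eqref{eq:kappa} that survives the first degeneration but not the second.

\begin{lemma}\label{lem:nilpotent}
Let $u=z^me_j$ with $m>0$ and $\ell\mid m$, and let $\mu=m+j/\ell$. Then
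\[
P(A_\mu,\C)\le(1+t\wt(u))\,P(A_\mu,M(u)).
\]
\end{lemma}

\begin{proof}
Since $\zeta^{jm}=1$ and $\zeta^j\ne1$, formula \eqref{eq:c} gives
\[
u\cdot u=z_1^m\bigl(z_2^m-(z_2+(1-\zeta^j)z_1)^m\bigr)e_je_j\ne0 .
\]
Let $\xi\in\operatorname{Ext}^1_{A_\mu}(\C,\C)$ be the class of $0\to\C u\to M(u)\to\C\to0$. It is represented by the functional $u^*$ that extracts the coefficient of $u$, and $\xi^2$ is represented by $u^*\otimes u^*$.

The only letters in $A_\mu$ are $u$ and $z^{m-1}\dd z\,e_j$. Hence, in degree $2\deg u$, the second term of the bar complex is spanned by $u\otimes u$. Its boundary $\pm u\cdot u$ is nonzero, so $\xi^2=0$.

The connecting map $\partial\colon\Tor_p^{A_\mu}(\C,\C)_\alpha\to\Tor_{p-1}^{A_\mu}(\C,\C)_{\alpha-\deg u}$ is the action of $\xi$. Its image therefore lies in its kernel, which is the image of $\Tor^{A_\mu}(M(u),\C)$. Thus
\[
\dim\Tor_p(\C,\C)_\alpha\le\dim\Tor_p(M(u),\C)_\alpha+\dim\Tor_{p-1}(M(u),\C)_{\alpha-\deg u},
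\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
(b) The letter weights have sum less than $1$, so $\sum_w\wt(w)$ converges over all words. The numbers $t\wt(w)$, for $w$ nonempty, are bounded by a constant less than $1$. Hence $P_w=1+O(\wt(w))$, and the product in Lemma \ref{lem:lyndon} converges.

(a) Call a letter $z^me_j$ \emph{special} if $\ell\mid m$ and either $m>0$ or $j\in R$. Each $A_\mu$ contains at most one special letter. Apply Lemma \ref{lem:slopes}(a) with \eqref{eq:degen} and \eqref{eq:kunneth}. Then apply Lemma \ref{lem:nilpotent} to each special letter of positive height. Finally, apply Lemmas \ref{lem:slopes}(b) and \ref{lem:lyndon} to every factor. We obtain
\[
P(A,M_R)\le\prod_{u\text{ special}}(1+t\wt(u))(1+t\wt(u)^2)\ \prod_\mu\prod_wP_w .
\]
Here $w$ runs over the Lyndon words in the alphabet of stable words of slope $\mu$, with the special letters omitted. These $w$ are distinct as words in the letters of $E$.

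By \eqref{eq:adm1}, the letters of $E$ have total weight at most $(rx+\ell\eta)\frac{1+y}{1-y}<1$. So $\sum\wt(w)$ converges over all words. It remains to check that $t^2\wt(w)^{N_w}$ is bounded by a constant less than $1$ whenever $N_w>1$. For a letter, $\kappa(w,w)=-(-1)^k\zeta^{j(m+k)}$, which equals $1$ if $k=1$ and $\ell\mid m+k$. This leaves three cases.
\begin{itemize}
\item If $|w|\ge2$, then $t^2\wt(w)^{N_w}\le t^2x^4<1$.
\item If $w$ is a letter whose height is prime to $\ell$, then $N_w\ge\ell\ge3$ and $\wt(w)\le xy$. Hence $t^2\wt(w)^{N_w}\le t^2x^3y^3<1$.
\item If $w=e_j$ with $j\notin R$, then $t^2\wt(w)^{N_w}=t^2\eta^2<1$.
\end{itemize}
Therefore the product converges.
\end{proof}

\begin{thebibliography}{MPPRW24}

\bibitem[Ahl26]{Ahl} V.~Ahlquist. Averages of Artin characters and their relation to the Davenport--Heilbronn theorem. arXiv:2610.01837.

\bibitem[BDPW23]{BDPW} J.~Bergstr\"om, A.~Diaconu, D.~Petersen, and C.~Westerland. Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions. arXiv:2302.07664.

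\bibitem[Bir74]{Bir} J.~S.~Birman. \emph{Braids, links, and mapping class groups}. Princeton University Press, 1974.

\bibitem[BCD$^+$18]{BCD} A.~Bucur, E.~Costa, C.~David, J.~Guerreiro, and D.~Lowry-Duda. Traces, high powers and one level density for families of curves over finite fields. \emph{Math. Proc. Cambridge Philos. Soc.}, 165:225--248, 2018. arXiv:1610.00164.

\bibitem[BDFL11]{BDFL} A.~Bucur, C.~David, B.~Feigon, and M.~Lal\'in. Biased statistics for traces of cyclic $p$-fold covers over finite fields. In \emph{WIN---Women in Numbers}, Fields Inst. Commun. 60, 2011.

\bibitem[DFL25]{DFL} C.~David, A.~Florea, and M.~Lal\'in. Nonvanishing of $L$-functions associated to fixed order characters over function fields. arXiv:2506.07815.

\bibitem[DG21]{DG} C.~David and A.~M.~G\"ulo\u glu. One-level density and non-vanishing for cubic $L$-functions over the Eisenstein field. arXiv:2102.02469.

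\bibitem[DP95]{DP} C.~De Concini and C.~Procesi. Wonderful models of subspace arrangements. \emph{Selecta Math.}, 1:459--494, 1995.

\bibitem[Del80]{Del} P.~Deligne. La conjecture de Weil. II. \emph{Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem[DIPP26]{DIPP} A.~Diaconu, B.~Ion, V.~Pa\c sol, and A.~A.~Popa. On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters. arXiv:2607.27131.

\bibitem[ES26]{ES} J.~Ellenberg and M.~Shusterman. Averages of arithmetic functions over conductors of function fields. arXiv:2601.01242.

\bibitem[ETW17]{ETW} J.~Ellenberg, T.~Tran, and C.~Westerland. Fox--Neuwirth--Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields. arXiv:1701.04541.

\bibitem[EVW16]{EVW} J.~Ellenberg, A.~Venkatesh, and C.~Westerland. Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields. \emph{Ann. of Math.}, 183:729--786, 2016.

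\bibitem[Kat80]{Kat} N.~M.~Katz. \emph{Sommes exponentielles}. Ast\'erisque 79, 1980.

\bibitem[KS99]{KS99} N.~M.~Katz and P.~Sarnak. \emph{Random matrices, Frobenius eigenvalues, and monodromy}. American Mathematical Society, 1999.

\bibitem[Kha99]{Kha} V.~K.~Kharchenko. A quantum analog of the Poincar\'e--Birkhoff--Witt theorem. \emph{Algebra and Logic}, 38:259--276, 1999.

\bibitem[Lin22]{Lin} H.~Lin. One-level density of zeros of Dirichlet $L$-functions over function fields. arXiv:2211.00076.

\bibitem[Ma26]{Ma} Z.~Y.~Ma. Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$. arXiv:2606.26440.

\bibitem[Mei20]{Mei} P.~Meisner. Lower order terms for expected value of traces of Frobenius of a family of cyclic covers of $\mathbb P^1_{\F_q}$ and one-level densities. arXiv:2006.16886.

\bibitem[MPPRW24]{MPPRW} J.~Miller, P.~Patzt, D.~Petersen, and O.~Randal-Williams. Uniform twisted homological stability. arXiv:2402.00354.

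\bibitem[Rad79]{Rad} D.~E.~Radford. A natural ring basis for the shuffle algebra and an application to group schemes. \emph{J. Algebra}, 58:432--454, 1979.

\bibitem[Rei03]{Rei} M.~Reineke. The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. \emph{Invent. Math.}, 152:349--368, 2003.

\bibitem[Reu93]{Reu} C.~Reutenauer. \emph{Free Lie algebras}. Oxford University Press, 1993.

\bibitem[Rud10]{Rud} Z.~Rudnick. Traces of high powers of the Frobenius class in the hyperelliptic ensemble. \emph{Acta Arith.}, 143:81--99, 2010.

\bibitem[Tot96]{Tot} B.~Totaro. Configuration spaces of algebraic varieties. \emph{Topology}, 35:1057--1067, 1996.

\bibitem[Wan24]{Wan} V.~Y.~Wang. Notes on zeta ratio stabilization. arXiv:2402.01214.

\end{thebibliography}

\end{document}
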